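\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^2}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\Exp}[1]{\mathbf{E}[{#1}]}
\newcommand{\scal}[2]{\langle {#1}, {#2} \rangle}
\newcommand{\Width}{\mathrm{W}}
\newcommand{\Area}{\mathrm{A}}
\newcommand{\Vol}{\mathrm{V}}
\newcommand{\Surf}{\mathrm{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diff}{\,\mathrm{d}}

\title{One More Point on the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Random inscribed polytopes, intrinsic volumes, Archimedes' Lemma,
  Cauchy's formula, double counting, Poisson point process}

\begin{abstract}
  The convex hull of $n$ uniformly random points on the $2$-sphere has, on average,
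  the fractions $\prod_{j=1}^k \frac{n-j}{n+j}$, for $k = 1,2,3$,
  of the mean width, the area, and the volume of the ball.
  We prove the three formulas with one short argument:
  add a point, and measure in two ways the facets that survive.
  The centrally symmetric case is shorter still,
  and the versions for Poisson point processes and ellipsoids follow.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Exact expectations for random polytopes are usually the outcome of a long integration,
so a short answer invites the search for a short reason.
A prominent example is the convex hull, $X_n$, of $n$ independent uniform points
on the unit sphere $\Sphere = \partial \BB^3$.
Its \emph{mean width}, \emph{surface area}, and \emph{volume} satisfy
\begin{align}
  \Exp{\Width(X_n)} &= \Width(\BB^3) \cdot \tfrac{n-1}{n+1},
    \label{eq:width} \\
  \Exp{\Area(X_n)}  &= \Area(\BB^3) \cdot \tfrac{n-1}{n+1} \tfrac{n-2}{n+2},
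    \label{eq:area} \\
  \Exp{\Vol(X_n)}   &= \Vol(\BB^3) \cdot \tfrac{n-1}{n+1} \tfrac{n-2}{n+2} \tfrac{n-3}{n+3}.
    \label{eq:volume}
\end{align}
These are special cases of the integral expressions in \cite{BMT85} and \cite{KTT19},
and the latter article attributes \eqref{eq:volume} to Affentranger \cite{Aff88};
see \cite{KaSt25} for a recent and more general theory.
The closest work to ours is by Akopyan, Edelsbrunner and Nikitenko \cite{AEN25},
who gave elementary proofs, a different one for each formula.
They get \eqref{eq:width} in a few lines from the spacings of points on a segment.
For \eqref{eq:area}, they identify the law of a random chord with the Crofton measure
and count diagonals with Euler's formula.
For \eqref{eq:volume}, they combine these tools with a considerably longer count of
incidences between lines, planes, and tetrahedra spanned by $n+3$ points.
They also ask for an intuitive geometric reason behind the three products.

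\medskip
We offer the following one.
\emph{The signed distance of a facet from the center determines both the volume
of its pyramid and its chance to survive the next random point,
and both dependencies are affine.}
This relates the expected volume to the expected surface area.
The same relation holds for the projections of $X_n$ to a plane and to a line,
so a single induction on the dimension produces one factor after the other.
The proof needs no random chords, no Euler formula, no Blaschke--Petkantschin formula,
and no density of facets.

The ingredients have a history.
Adding a point and appealing to symmetry goes back to Efron \cite{Efr65},
and is known to computational geometers as backwards analysis \cite{Sei93}.
Projections and signed pyramids are applied to these polytopes in \cite{KTT19},
where the resulting expectations are evaluated by integration.
Measuring a height with an extra point and Archimedes' Lemma is an idea in \cite{AEN25}.
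What we add is the recursion \eqref{eq:recursion}, which makes it
unnecessary to evaluate any of the three expectations directly.

\subsection*{Outline}
Section \ref{sec:facts} recalls three classical facts.
Section \ref{sec:volumes} proves \eqref{eq:width}, \eqref{eq:area}, \eqref{eq:volume},
and then their analogues for centrally symmetric polytopes and Poisson point processes.
Section \ref{sec:ellipsoid} passes to ellipsoids.
Section \ref{sec:discussion} lists two questions.

\bigskip
\section{Archimedes, Pyramids, and Shadows}
\label{sec:facts}

Let $k \in \{1,2,3\}$, and regard $\RR^0 \subseteq \RR^1 \subseteq \RR^2 \subseteq \RR^3$
as coordinate subspaces.
All projections are orthogonal.
We write $\vol_k$ for $k$-dimensional volume, with $\vol_0$ of a point equal to $1$,
and $\kappa_0, \kappa_1, \kappa_2, \kappa_3 = 1, 2, \pi, \tfrac{4\pi}{3}$
for the volumes of the unit balls.

\begin{lemma}[Archimedes]
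  \label{lem:archimedes}
  If $y$ is the projection to $\RR^k$ of a uniform point $x \in \Sphere$,
  then $\scal{y}{u}$ is uniform in $[-1,1]$ for every unit vector $u \in \RR^k$.
\end{lemma}
\begin{proof}
  We have $\scal{y}{u} = \scal{x}{u}$, and the area of a spherical zone
  is proportional to its height.
\end{proof}

Now let $P \subseteq \RR^k$ be a $k$-dimensional convex polytope.
A facet, $F$, has \emph{size} $|F| = \vol_{k-1}(F)$, an outer unit normal $u_F$,
and a \emph{height} $h_F$, defined by $\scal{z}{u_F} = h_F$ for $z \in F$.
The height may be negative.
The total size of the facets is $\Surf(P) = \sum_F |F|$.

\begin{lemma}[Pyramids]
  \label{lem:pyramids}
  We have $k \vol_k(P) = \sum_F h_F |F|$.
\end{lemma}
\begin{proof}
  This is the decomposition of $P$ into signed pyramids with apex at the origin or,
  equivalently, the divergence theorem for the vector field $z \mapsto z$.
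\end{proof}

The \emph{shadow} of $P$ in the direction of a unit vector $u \in \RR^k$
is its projection to $u^\perp$.

\begin{lemma}[Cauchy]
  \label{lem:cauchy}
  The $(k-1)$-volume of the shadow, averaged over all directions, is
  $\frac{\kappa_{k-1}}{k \kappa_k} \, \Surf(P)$.
\end{lemma}
\begin{proof}
  The projected facets cover almost every point of the shadow twice, so its volume is
  $\frac12 \sum_F |\scal{u}{u_F}| \, |F|$.
  For $k = 1,2,3$, the average of $|\scal{u}{u_F}|$ is $1, \frac{2}{\pi}, \frac12$,
  which equals $\frac{2 \kappa_{k-1}}{k \kappa_k}$.
\end{proof}

\bigskip
\section{Intrinsic Volumes}
\label{sec:volumes}

Fix a sequence $x_1, x_2, \ldots$ of independent uniform points on $\Sphere$,
and let $X_n$ be the convex hull of the first $n$.
Write $P_{k,n}$ for the projection of $X_n$ to $\RR^k$, and set
\begin{align}
  v_k(n) &= \Exp{\vol_k(P_{k,n})} / \kappa_k ,
  \label{eq:definition}
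\end{align}
so that $v_0(n) = 1$.
The distribution of $X_n$ is invariant under rotations,
so its projection to any other $k$-dimensional subspace has the same expected volume.
Lemma \ref{lem:cauchy} and Fubini's Theorem thus give
\begin{align}
  \Exp{\Surf(P_{k,n})} &= k \kappa_k \, v_{k-1}(n) \qquad \text{for } n > k .
  \label{eq:surface}
\end{align}
The mean width is the average length of the projection to a line,
and the area is four times the average area of the projection to a plane.
Hence $v_1(n), v_2(n), v_3(n)$ are the expected mean width, area, and volume of $X_n$,
divided by those of the ball.
This includes $n \leq 3$ if, as usual, both sides of a flat triangle count toward its area.

\subsection{{\sc Uniform Distribution}}
\label{sec:uniform}

The following theorem is therefore \eqref{eq:width}, \eqref{eq:area}, and \eqref{eq:volume}.

\begin{theorem}[Product Formula]
  \label{thm:main}
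  For all $n \geq 1$ and $0 \leq k \leq 3$, we have
  $v_k(n) = \prod_{j=1}^k \frac{n-j}{n+j}$.
\end{theorem}
\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial.
  Both sides vanish if $n \leq k$, so let $n > k \geq 1$.
  Write $y_i$ for the projection of $x_i$ to $\RR^k$, and abbreviate $P_n = P_{k,n}$.
  By Lemma \ref{lem:archimedes}, every hyperplane of $\RR^k$ has probability zero,
  so almost surely any $k+1$ of the $y_i$ are affinely independent.
  Thus $P_n$ and $P_{n+1}$ are $k$-dimensional,
  and each of their facets contains exactly $k$ of their generating points.
  Let $Z$ be the total size of the facets of $P_{n+1}$ that do not contain $y_{n+1}$.

  \emph{Looking forward}, these are the facets $F$ of $P_n$ that \emph{survive} the new point,
  that is, for which $\scal{y_{n+1}}{u_F} < h_F$.
  Given $y_1, \ldots, y_n$, this has probability $\frac12 (1+h_F)$
  by Lemma \ref{lem:archimedes}.
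  Lemma \ref{lem:pyramids} now gives
  \begin{align}
    \Exp{Z} &= \mathbf{E} \Big[ \sum\nolimits_F \tfrac12 (1+h_F) |F| \Big]
             = \tfrac12 \Exp{\Surf(P_n)} + \tfrac{k}{2} \Exp{\vol_k(P_n)} .
    \label{eq:forward}
  \end{align}

  \emph{Looking backward}, each facet of $P_{n+1}$ misses $n+1-k$ of the $n+1$ points,
  and by symmetry each of the points is equally likely to be the last one. Hence
  \begin{align}
    \Exp{Z} &= \tfrac{n+1-k}{n+1} \, \Exp{\Surf(P_{n+1})} .
    \label{eq:backward}
  \end{align}
  Equating the two expressions and substituting \eqref{eq:definition} and \eqref{eq:surface},
  we get
  \begin{align}
    \tfrac12 \left[ v_{k-1}(n) + v_k(n) \right] &= \tfrac{n+1-k}{n+1} \, v_{k-1}(n+1) .
    \label{eq:recursion}
  \end{align}
  By the induction hypothesis, $v_{k-1}(n+1) / v_{k-1}(n)$ telescopes to
  $\frac{n}{n+1-k} \cdot \frac{n+1}{n+k}$.
  The right-hand side of \eqref{eq:recursion} is thus $\frac{n}{n+k} v_{k-1}(n)$,
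  and $v_k(n) = \frac{n-k}{n+k} v_{k-1}(n)$ follows.
\end{proof}

\subsection*{Remark}
The proof gives a meaning to the individual factors.
For $n > k$, we have
\begin{align}
  \frac{n-k}{n+k} &= \frac{v_k(n)}{v_{k-1}(n)}
                   = \frac{\Exp{\sum_F h_F |F|}}{\Exp{\sum_F |F|}} ,
\end{align}
so the $k$-th factor is the mean height of the facets of the $k$-dimensional projection,
weighted by their sizes.

\subsection{{\sc Centrally Symmetric Polytopes}}
\label{sec:symmetric}

Let $X^{\pm}_n$ be the convex hull of $\pm x_1, \ldots, \pm x_n$.
Define $w_k(n)$ by \eqref{eq:definition}, with $X^{\pm}_n$ in place of $X_n$.
As before, $w_1, w_2, w_3$ are the normalized expectations of mean width, area, and volume.
Their values were found in \cite{KTT19} and derived again in \cite{AEN25}.
This time the probability to survive is the height itself.

\begin{theorem}[Antipodal Pairs]
  \label{thm:symmetric}
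  For $n \geq 3$, we have
  $w_1(n) = \frac{n}{n+1}$, $w_2(n) = \frac{n-1}{n+2}$, and
  $w_3(n) = \frac{n}{n+1} \frac{n-2}{n+3}$.
\end{theorem}
\begin{proof}
  Let $Q_n$ be the projection of $X^{\pm}_n$ to $\RR^k$.
  Almost surely, the origin is interior to $Q_n$, so no facet contains an antipodal pair,
  and for every choice of signs, any $k+1$ of $\pm y_1, \pm y_2, \ldots$
  with distinct indices are affinely independent.
  Each facet thus meets exactly $k$ of the pairs.

  Let $Z$ be the total size of the facets of $Q_{n+1}$ that miss the last pair.
  These are the facets $F$ of $Q_n$ with $|\scal{y_{n+1}}{u_F}| < h_F$,
  which has conditional probability $h_F$.
  Looking forward and backward as before, we get
  $k \, \Exp{\vol_k(Q_n)} = \Exp{Z} = \frac{n+1-k}{n+1} \Exp{\Surf(Q_{n+1})}$.
  With Lemma \ref{lem:cauchy}, this becomes
  \begin{align}
    w_k(n) &= \tfrac{n+1-k}{n+1} \, w_{k-1}(n+1) .
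  \end{align}
  Starting from $w_0 = 1$, we read off $w_1(n) = \frac{n}{n+1}$,
  $w_2(n) = \frac{n-1}{n+1} \frac{n+1}{n+2}$, and $w_3(n) = \frac{n-2}{n+1} \frac{n}{n+3}$.
\end{proof}

\subsection{{\sc Poisson Point Process}}
\label{sec:poisson}

The convex hull of a Poisson point process of intensity $\varrho$ on $\Sphere$
is distributed as $X_N$, with $N$ an independent Poisson variable of mean $4 \pi \varrho$.
We set $v_k(0) = 0$ and, as in \cite{AEN25}, average Theorem \ref{thm:main} over $N$.
For the modified Bessel function of the first kind, we use the representation
\cite[Formula 10.32.2]{OLBC10}:
\begin{align}
  \mathrm{I}_{k+1/2}(z) &= \frac{(z/2)^{k+1/2}}{\sqrt{\pi} \, k!}
                           \int_{-1}^1 (1-s^2)^k e^{zs} \diff s .
  \label{eq:bessel}
\end{align}

\begin{theorem}[Poisson Polytope]
  \label{thm:poisson}
  For $k = 1,2,3$, we have
  $\Exp{v_k(N)} = 2 \pi \sqrt{\varrho} \, e^{-2 \pi \varrho} \,
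                  \mathrm{I}_{k+1/2}(2 \pi \varrho)$.
\end{theorem}
\begin{proof}
  For $n > k$, Theorem \ref{thm:main} and the beta integral give
  \begin{align}
    \frac{v_k(n)}{n!} &= \frac{(n-1)!}{(n-k-1)! \, (n+k)!}
                       = \frac{1}{k! \, (n-k-1)!} \int_0^1 t^{n-1} (1-t)^k \diff t .
  \end{align}
  Set $z = 2 \pi \varrho$, multiply by $e^{-2z} (2z)^n$, sum over $n > k$,
  and substitute $t = \frac{1+s}{2}$:
  \begin{align}
    \Exp{v_k(N)} &= \frac{(2z)^{k+1} e^{-2z}}{k!} \int_0^1 t^k (1-t)^k e^{2zt} \diff t
                  = \frac{z^{k+1} e^{-z}}{2^k \, k!} \int_{-1}^1 (1-s^2)^k e^{zs} \diff s .
  \end{align}
  By \eqref{eq:bessel}, this is $\sqrt{2 \pi z} \, e^{-z} \, \mathrm{I}_{k+1/2}(z)$.
\end{proof}

\bigskip
\section{Ellipsoids}
\label{sec:ellipsoid}

An invertible linear map, $T$, sends the ball to an ellipsoid, $\Ell = T(\BB^3)$,
and the uniform measure on $\Sphere$ to the \emph{homeoid distribution} on $\partial \Ell$.
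The next statement and its proof are those of \cite{AEN25};
we include them because they fit our notation in a few lines.

\begin{theorem}[Homeoid Distribution]
  \label{thm:ellipsoid}
  Formulas \eqref{eq:width}, \eqref{eq:area}, \eqref{eq:volume} remain true
  with $T(X_n)$ and $\Ell$ in place of $X_n$ and $\BB^3$.
\end{theorem}
\begin{proof}
  Let $p_L$ be the projection to a $k$-dimensional linear subspace $L$.
  The map $p_L \circ T$ has rank $k$, so it is the projection to the orthogonal complement
  of its kernel followed by a linear isomorphism.
  The isomorphism preserves ratios of volumes, which implies
  $\Exp{\vol_k(p_L T X_n)} = v_k(n) \vol_k(p_L \Ell)$.
  Average over $L$, noting that Lemma \ref{lem:cauchy} extends to convex bodies
  by approximation.
\end{proof}
Only the invariance under rotations entered this argument,
so Theorems \ref{thm:symmetric} and \ref{thm:poisson} carry over as well.

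\bigskip
\section{Discussion}
\label{sec:discussion}

The three products arise because, on the $2$-sphere, the probability of a half-space
is an affine function of its height, and projections inherit this property.
Our paper is limited to intrinsic volumes; the results of \cite{AEN25} on acute facets,
edge lengths, and distances are not reproved.
Two questions suggest themselves.
\medskip
\begin{enumerate}
  \item[1.] For the uniform distribution on a sphere of higher dimension,
    \eqref{eq:backward} still holds, but the probability to survive is no longer
    affine in the height.
    Is there a useful substitute for \eqref{eq:recursion} that adds several points at once?
  \item[2.] The expected total edge length of $X_n$ is computed in \cite{AEN25}
    with the Blaschke--Petkantschin formula.
    Can it also be obtained by adding points?
\end{enumerate}

\bigskip
\end{document}
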